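# Optimal diameter bounds for all eigenvalues of a quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borthwick, Corsi and Jones proved that the spectral gap of a compact quantum graph with diameter $D$ and $n_V$ vertices satisfies $D\sqrt{\lambda_1}\le \frac\pi2(n_V+2)$. We prove that for every $k\ge1$
$$D\sqrt{\lambda_k}\le k\pi+n\,\operatorname{gd}\Big(\frac kn\log\Big(1+\frac\beta k\Big)\Big),$$
where $n$ is the number of vertices of degree at least three, $\beta$ is the first Betti number, and $\operatorname{gd}<\pi/2$ is the Gudermannian function. This improves their bound on every graph. It is optimal up to an additive $10k$, uniformly in $n$ and $\beta$, and is attained in infinitely many cases. For simple graphs we show that the true growth is $2k\log n_V+O_k(1)$. We also find the exact maximum of every $\lambda_k$ for given diameter and total length, together with all maximisers.

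## 1. Introduction

Let $G$ be a connected metric graph with finitely many edges, all of finite length. Loops and parallel edges are allowed. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the Laplacian with standard (Kirchhoff) vertex conditions. They are the min–max values of $\int_G|f'|^2/\int_G|f|^2$ on $H^1(G)$. We use the following notation:

- $D$ is the diameter, $D_V$ the largest distance between two vertices, and $L$ the total length.
- $n_V$ is the number of vertices, and $n\le n_V$ is the number of *branch vertices*, those of degree at least three.
- $\beta$ is the first Betti number.

We study the scale-invariant quantity $\Lambda_k=D\sqrt{\lambda_k}$ for $k\ge1$. A *pumpkin* of multiplicity $r$ consists of $r$ parallel edges of equal length, and a *pumpkin chain* is a row of pumpkins joined end to end.

### 1.1. Known results

Kennedy, Kurasov, Malenová and Mugnolo [KKMM] showed that $\Lambda_1$ is unbounded, but that $\Lambda_1\le\pi(n_V+1)$. Borthwick, Corsi and Jones [BCJ] improved this, for $n_V\ge2$, to
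$$\Lambda_1\le\frac\pi2(n_V+2),\qquad D_V\sqrt{\lambda_1}\le\frac\pi2\,n_V. \tag{1}$$
They showed that the second bound is approached by pumpkin chains whose number of edges tends to infinity.

For trees, Rohleder [R] proved $\Lambda_k\le k\pi$. Düfel, Kennedy, Mugnolo, Plümer and Täufer [DKMPT] extended this to graphs with cycles, obtaining $\Lambda_1\le(1+\beta)\pi$. For general $k$, cutting $\beta$ cycles and using interlacing gives
$$\Lambda_k\le(k+\beta)\pi. \tag{2}$$

In terms of the length, [KKMM, Theorem 7.1] and Berkolaiko, Kennedy, Kurasov and Mugnolo [BKKM2, Theorem 1.9] give, respectively,
$$\Lambda_1^2\le\pi^2(4L/D-3),\qquad \Lambda_1^2<24\,L/D. \tag{3}$$
Such upper bounds are also studied, by Sturm–Liouville reduction, in the thesis [Lu], which I know only from its abstract. The sharp *lower* bound on $\lambda_1$ in terms of $D$ and $L$ is due to Kennedy [K].

Mugnolo [M] recently used Ramanujan graphs to give equilateral examples in which $\Lambda_1$ grows logarithmically with the size of the graph. For combinatorial graphs, logarithmic diameter bounds go back to Alon and Milman [AM]. A logarithmic order of growth is therefore to be expected. The point of the results below is that they are exact, or sharp up to an additive constant.

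### 1.2. New results

The Gudermannian function
$$\operatorname{gd}t=\int_0^t\frac{dz}{\cosh z}=\frac\pi2-2\arctan e^{-t}$$
is increasing and concave on $[0,\infty)$. There it satisfies $\operatorname{gd}t<\pi/2$ and $t-t^3/6\le\operatorname{gd}t\le t$. Put
$$B_k(n,\beta)=k\pi+n\operatorname{gd}\Big(\frac kn\log\Big(1+\frac\beta k\Big)\Big),\qquad B_k(0,\beta)=k\pi .$$

**Theorem 1.** *For every $G$ and every $k\ge1$,*
$$\Lambda_k\le B_k(n,\beta)\qquad\text{and}\qquad\Lambda_k\le k\pi+2\beta\arcsin\tfrac13 .$$
*If $n_V\ge2$, then also $D_V\sqrt{\lambda_k}\le B_k(n_V-2,\beta)$.*

In particular,
$$\Lambda_k\le\frac\pi2(n+2k)\qquad\text{and}\qquad\Lambda_k\le k\pi+k\log(1+\beta/k).$$
For $k=1$, Theorem 1 is strictly stronger than the first bound in (1) on every graph, and strictly stronger than the second whenever $n_V\ge3$. It also replaces the linear dependence on $\beta$ in (2) by a logarithmic one.

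**Theorem 2 (sharpness).** *Let $\Sigma_k(n,\beta)$ be the supremum of $\Lambda_k$ over graphs with at most $n$ branch vertices and Betti number at most $\beta$.*

1. *For all $k,n,\beta$ we have $B_k(n,\beta)-10k\le\Sigma_k(n,\beta)\le B_k(n,\beta)$.*
2. *If $n=2k$ and $k$ divides $\beta$, then $\Sigma_k(n,\beta)=B_k(n,\beta)$. If $\beta\le k$ and $n\ge2\beta$, then $\Sigma_k(n,\beta)=k\pi+2\beta\arcsin\frac13$. In both cases the supremum is attained.*
3. *Fix $k$ and $n\ge2$, and let $\beta\to\infty$. Then $\Sigma_k(n,\beta)\to\frac\pi2(n+2k)$. If $2k$ divides $n$, then*
$$\frac\pi2(n+2k)-\Sigma_k(n,\beta)\sim2n\,(k/\beta)^{k/n}.$$

Thus the supremum of $\Lambda_1$ for a given Betti number is $\log(1+\beta)+O(1)$. We do not determine $\Sigma_k(n,\beta)$ exactly for all parameters. We can, however, solve the problem exactly when $\beta$ is replaced by a related parameter.

Split the vertices of a graph into two nonempty sets, each inducing a connected subgraph. The edges between the two sets form a *bond*. Let $w(G)$ be the largest size of a bond in any subdivision of $G$. Then $w(G)\le\beta+1$, and for a pumpkin chain $w(G)$ is the largest multiplicity. For $m\ge1$ put
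$$A(m,w)=\max\Big\{\sum_{j=1}^m\arcsin\frac{r_j-r_{j-1}}{r_j+r_{j-1}}\ :\ 1=r_0\le r_1\le\dots\le r_m=w,\ r_j\in\mathbb N\Big\}.$$

**Theorem 3.** *Let $n\ge2k$ and $w\ge1$. Among graphs with at most $n$ branch vertices and $w(G)\le w$, the maximum of $\Lambda_k$ is*
$$k\pi+\sum_{i=0}^{2k-1}A\Big(\Big\lfloor\frac{n+i}{2k}\Big\rfloor,w\Big).$$
*It is attained by a pumpkin chain.*

The linear growth in (1) is possible only with parallel edges.

**Theorem 4.** *If $G$ has no loops or parallel edges, then $\Lambda_k\le k\pi+2k\log(n_V/2)$. For fixed $k$, the supremum of $\Lambda_k$ over such graphs with $n_V$ vertices is $2k\log n_V+O_k(1)$.*

Finally we replace (3) by the exact optimum. For $0<\tau\le\frac13$, let $M$ be the least integer with $(2M+1)\tau\ge1$. Put $s_0=0$, $s_M=\infty$, and
$$s_r=\sqrt{\frac{r(r+1)}{1-(2r+1)\tau}}\quad(1\le r<M),\qquad \ell_r=\arctan\frac{s_r}r-\arctan\frac{s_{r-1}}r\quad(1\le r\le M),$$
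$$a_\tau=\sum_{r=1}^M\ell_r,\qquad b_\tau=\sum_{r=1}^Mr\ell_r .$$
Let $P_{k,\tau}$ consist of $k$ copies, joined end to end, of the pumpkin chain with multiplicities $1,2,\dots,M,\dots,2,1$ and edge lengths $\ell_1,\dots,\ell_{M-1},2\ell_M,\ell_{M-1},\dots,\ell_1$.

**Theorem 5.** *The map $\tau\mapsto b_\tau/a_\tau$ is a bijection from $(0,\frac13]$ onto $[1,\infty)$. Define $\Phi$ by $\Phi(b_\tau/a_\tau)=2a_\tau$. Then for every $G$ and every $k\ge1$,*
$$\Lambda_k\le k\,\Phi(L/D).$$
*Equality is attained for every $k$ and all $L\ge D>0$. Up to scaling, the maximisers are exactly $P_{k,\tau}$, where $b_\tau/a_\tau=L/D$, and the graphs obtained from it by finitely many identifications of points at equal distance from its left end. Moreover,*
$$\Phi(R)=\log R+\log\log R+O(1)\qquad(R\to\infty).$$

**Method.** We first refine the pumpkin-chain reduction of [KKMM] so that it controls $n$, $\beta$, $w$ and $L$ simultaneously. We then use the tangent of the classical Prüfer angle as the independent variable. In this variable, diameter and length become integrals that can be optimised pointwise.

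## 2. Reduction to an interval

A *weight* is a step function $\rho:(0,d)\to\mathbb N=\{1,2,\dots\}$ with finitely many jumps. Let $0=\mu_0(\rho)<\mu_1(\rho)<\cdots$ be the min–max values of $\int\rho|f'|^2/\int\rho|f|^2$ on $H^1(0,d)$.

**Lemma 6.** *Let $x,y\in G$ and $d=\operatorname{dist}(x,y)>0$. There is a weight $\rho$ on $(0,d)$ such that:*

- (a) *$\lambda_k(G)\le\mu_k(\rho)$ for all $k$;*
- (b) *$\int_0^d\rho\le L$ and $\rho\le w(G)$;*
- (c) *the number of jumps of $\rho$ is at most the number of branch vertices other than $x$ and $y$;*
- (d) *the total variation of $\rho$ is at most $2\beta$.*

*Proof.* Make $x$ and $y$ vertices, and suppress all other vertices of degree two. Call the resulting vertex set $V$. Consider the functions $h:V\to[0,d]$ with $h(x)=0$, $h(y)=d$, and $|h(u)-h(v)|\le|e|$ for every edge $e=uv$. They form a compact set, which contains $\min(\operatorname{dist}(x,\cdot),d)$. Choose $h$ in this set minimising $\sum_{e=uv}|h(u)-h(v)|$.

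*Claim: for $t\in(0,d)\setminus h(V)$, each of the sets $\{h>t\}$ and $\{h<t\}$ induces a connected subgraph.*

Suppose that a component $C$ of the subgraph induced by $\{h>t\}$ does not contain $y$. Redefine $h$ to be $t$ on $C$. No edge difference increases. The differences on edges leaving $C$ strictly decrease, and there is at least one such edge. This contradicts minimality. The same argument, with $x$ in place of $y$, applies to $\{h<t\}$. This proves the claim.

Let $\rho(t)$ be the number of edges between these two sets. They form a bond, so $1\le\rho\le w(G)$. Also $\int\rho=\sum_{e=uv}|h(u)-h(v)|\le L$. This proves (b).

Next extend $h$ to $G$. On an edge $uv$ with $h(u)\le h(v)$, parametrised by arclength $z$ from $u$, put $h=\min(h(u)+z,h(v))$. For $f\in H^1(0,d)$ we have $f\circ h\in H^1(G)$ and
$$\int_G|(f\circ h)'|^2=\int_0^d\rho|f'|^2,\qquad\int_G|f\circ h|^2\ge\int_0^d\rho|f|^2. \tag{4}$$
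The min–max principle gives (a).

Let $0=t_0<\dots<t_m=d$ be the values of $h$ on $V$, and let $r_j$ be the value of $\rho$ on $(t_{j-1},t_j)$. By minimality, a leaf other than $x,y$ has the same value of $h$ as its neighbour. Hence each level $t_j$ with $0<j<m$ contains a branch vertex, which is different from $x$ and $y$. This proves (c).

For (d), let $G_j$ be the subgraph induced by the vertices with $h\le t_j$. It is connected by the claim. Let $c_j$ be the number of components of the subgraph induced by the vertices at level $t_j$. Let $i_j$ and $o_j$ be the numbers of edges from this level to lower and to higher levels, respectively. Counting edges and vertices gives
$$\beta(G_j)-\beta(G_{j-1})\ge i_j-c_j\qquad(1\le j\le m).$$

If $j<m$, the vertices with $h\ge t_j$ induce a connected graph containing $y$. So every component at level $t_j$ has an edge going up, and
$$i_j-c_j\ge i_j-o_j=r_j-r_{j+1}.$$
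If $j=m$, the claim gives $c_m=1$. Thus $i_m-c_m=r_m-r_{m+1}$, where we set $r_{m+1}=1$.

Since also $\beta(G_j)\ge\beta(G_{j-1})$, summation gives $\sum_{j=1}^m(r_j-r_{j+1})_+\le\beta$. As $r_{m+1}\le r_1$, the total ascent of the sequence $(r_j)$ is at most its total descent. This proves (d). ∎

## 3. Quarter waves

A *profile* is a step function $g:(0,\infty)\to\mathbb N$ with finitely many jumps. Put
$$a(g)=\int_0^\infty\frac{g(s)}{g(s)^2+s^2}\,ds,\qquad b(g)=\int_0^\infty\frac{g(s)^2}{g(s)^2+s^2}\,ds.$$

**Lemma 7.** *Let $\rho$ be a weight on $(0,d)$ and let $\sigma=\sqrt{\mu_k(\rho)}$. The interval $(0,d)$ splits into consecutive intervals $Q_1,\dots,Q_{2k}$, each with a monotone coordinate $s:Q_i\to(0,\infty)$, which is increasing for odd $i$ and decreasing for even $i$. The profiles defined by $\rho=g_i(s)$ on $Q_i$ satisfy*
$$\sigma d=\sum_{i=1}^{2k}a(g_i),\qquad\sigma\int_0^d\rho=\sum_{i=1}^{2k}b(g_i). \tag{5}$$
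*Conversely, any profiles $g_1,\dots,g_{2k}$ arise in this way from a unique weight with $\mu_k=1$.*

*Proof.* For any $\sigma>0$, solve $-(\rho u')'=\sigma^2\rho u$ with $u(0)=1$ and $u'(0)=0$, where $u$ and $\rho u'$ are continuous. Let $\varphi$ be the continuous polar angle of the vector $(u,-\rho u'/\sigma)$, with $\varphi(0)=0$. Then
$$\varphi'=\sigma(\rho\cos^2\varphi+\rho^{-1}\sin^2\varphi). \tag{6}$$
By ODE comparison, $\varphi(d)$ increases continuously and strictly from $0$ to $\infty$ with $\sigma$. The eigenvalues are simple, and $\sigma^2$ is an eigenvalue exactly when $\varphi(d)\in\pi\mathbb N$. So $\sigma^2=\mu_k(\rho)$ if and only if $\varphi(d)=k\pi$.

For this $\sigma$, let $Q_i=\{(i-1)\pi/2<\varphi<i\pi/2\}$ and $s=|\tan\varphi|$. Then $s$ maps $Q_i$ bijectively onto $(0,\infty)$, and (6) gives
$$\sigma\,dt=\frac{\rho}{\rho^2+s^2}\,|ds|.$$
This proves (5).

For the converse, set $\sigma=1$ and $\rho=g_i(|\tan\varphi|)$ for $(i-1)\pi/2<\varphi<i\pi/2$. Then (6) determines $t$ as an increasing function of $\varphi\in[0,k\pi]$. The resulting weight has $\varphi(d)=k\pi$, so $\mu_k=1$. ∎

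**Lemma 8.** *Suppose that each of the profiles $g_1,\dots,g_{2k}$ equals $1$ near $s=0$, and let $\rho$ be the corresponding weight on $(0,d)$. Form a pumpkin chain $P$ by replacing each maximal interval on which $\rho$ equals a constant $r$ by $r$ parallel copies of that interval. Then*
$$\lambda_k(P)=1,\qquad D(P)=\sum_i a(g_i),\qquad L(P)=\sum_i b(g_i).$$

*Proof.* The diameter of $P$ is $d$ and its length is $\int\rho$, so the last two formulas follow from (5).

For the first we use the usual decomposition of a pumpkin chain (compare [BKKM1, Section 5]). Averaging over the points with the same coordinate $t\in(0,d)$ preserves $H^1(P)$. It is an orthogonal projection for both $\int|f|^2$ and $\int|f'|^2$. Its range contributes the eigenvalues $\mu_j(\rho)$. Functions in its kernel vanish at all vertices and on all pumpkins of multiplicity one.

Since $\rho=1$ near the points where $\varphi\in\pi\mathbb Z$, a pumpkin of multiplicity $r\ge2$ meets at most two of the $Q_i$. Its edge length is therefore less than $2\int_0^\infty r(r^2+s^2)^{-1}ds=\pi$. So the kernel contributes only eigenvalues larger than $1$, and $\lambda_k(P)=\mu_k(\rho)=1$. ∎

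For a finite set $S=\{r_0<\dots<r_m\}\subset[1,\infty)$ put
$$J(S)=\sum_{j=1}^m\operatorname{gd}\Big(\frac12\log\frac{r_j}{r_{j-1}}\Big).$$
We will use the identities
$$\operatorname{gd}(\tfrac12\log q)=\arctan q^{1/2}-\arctan q^{-1/2}=\arcsin\frac{q-1}{q+1}.$$

For $r<r'$, the difference $\frac{r'}{r'^2+s^2}-\frac r{r^2+s^2}$ has the sign of $s^2-rr'$. Hence the maximum of $r/(r^2+s^2)$ over $r\in S$ is attained at
$$g_S(s):=r_j\qquad\text{for }\sqrt{r_{j-1}r_j}<s<\sqrt{r_jr_{j+1}},$$
where $r_{-1}=0$ and $r_{m+1}=\infty$. Integrating, with antiderivative $\arctan(s/r_j)$ on the $j$-th piece, gives
$$\int_0^\infty\max_{r\in S}\frac r{r^2+s^2}\,ds=\frac\pi2+J(S). \tag{7}$$
In particular, $J$ is monotone under inclusion. Identity (7) gives both an upper bound and a family of examples.

**The upper bound.** Let $\rho$ be as in Lemma 6, and let $S_i\subset\mathbb N$ be the set of its values on $Q_i$. By (5) and (7),
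$$\operatorname{dist}(x,y)\sqrt{\lambda_k(G)}\le k\pi+\sum_{i=1}^{2k}J(S_i). \tag{8}$$
If there are at most $N$ branch vertices other than $x$ and $y$, then Lemma 6 gives
$$\sum_i(|S_i|-1)\le N,\qquad\sum_i(\max S_i-\min S_i)\le2\beta,\qquad\max S_i\le w(G). \tag{9}$$

**The examples.** Let $S_1,\dots,S_{2k}\subset\mathbb N$ be finite sets containing $1$, with $\max S_{2j-1}=\max S_{2j}$ for each $j$. Let $P(S_1,\dots,S_{2k})$ be the chain given by Lemma 8 for the profiles $g_{S_i}$. Its multiplicities run up through $S_1$, down through $S_2$, up through $S_3$, and so on. It satisfies
$$\Lambda_k=k\pi+\sum_iJ(S_i),\qquad n=\sum_i(|S_i|-1). \tag{10}$$
Its Betti number is the sum of $r-1$ over its pumpkins, where $r$ is the multiplicity. It also has $D_V=D$ and $n_V=n+2$, so the examples below show the sharpness of the bound on $D_V\sqrt{\lambda_k}$ as well.

## 4. Vertices and cycles

Write $F(N,T)=N\operatorname{gd}(T/N)$ and $F(0,T)=0$. For $N>0$ and $T\ge0$,
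$$0\le\partial_NF\le\pi/2,\qquad0\le\partial_TF\le1. \tag{11}$$
In particular, $B_k$ is nondecreasing in both arguments.

**Proof of Theorem 1.** In (8), put $v_i=\max S_i-\min S_i$. Since $\min S_i\ge1$, we have $\max S_i/\min S_i\le1+v_i$. By (9), $\sum_iJ(S_i)$ is a sum of at most $N$ terms $\operatorname{gd}(z_j)$ with $z_j\ge0$. By (9) and the concavity of the logarithm,
$$\sum_jz_j=\frac12\sum_{i=1}^{2k}\log\frac{\max S_i}{\min S_i}\le\frac12\sum_{i=1}^{2k}\log(1+v_i)\le k\log\Big(1+\frac\beta k\Big).$$
Add zero terms until there are exactly $N$. The concavity of $\operatorname{gd}$ then gives
$$\operatorname{dist}(x,y)\sqrt{\lambda_k}\le B_k(N,\beta).$$
If $x,y$ realise $D$, we may take $N=n$. If they are vertices realising $D_V$, we may take $N=n_V-2$.

For the remaining bound, the monotonicity of $J$ gives
$$J(S_i)\le\sum_{r=\min S_i}^{\max S_i-1}\arcsin\frac1{2r+1}\le v_i\arcsin\frac13 .$$
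Sum over $i$ and use $\sum v_i\le2\beta$. ∎

The natural candidates for near-equality have multiplicities in geometric progression. When the ratio is close to $1$, such a chain has too many cycles, so we thin the progression out near its top.

**Lemma 9.** *For every real $M\ge1$ and integer $m\ge1$ there is a set of integers $S\subset[1,M]$, containing $1$ and $\lfloor M\rfloor$, such that*
$$|S|\le m+1,\qquad\sum_{r\in S}r\le6M,\qquad J(S)\ge F(m,\tfrac12\log M)-2.$$

*Proof.* Start with $S^0=\{M^{j/m}:0\le j\le m\}$, for which $J(S^0)=F(m,\frac12\log M)$. Call $\log(M/r)$ the *depth* of $r$. For each integer $q\ge1$, cut $[q-1,q)$ into $q$ half-open cells of length $1/q$. Among the elements of $S^0$ with depth in a given cell, keep only the largest and the smallest. The resulting set $S^1$ contains $1$ and $M$, and
$$\sum_{r\in S^1}r\le M\sum_{q\ge1}2qe^{1-q}=\frac{2M}{(1-e^{-1})^2}<6M.$$

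Suppose that the two elements kept in a cell differ in depth by $\delta\le1/q$. The steps between them contributed at most $\delta/2$ to $J(S^0)$. They are replaced by one step contributing $\operatorname{gd}(\delta/2)\ge\delta/2-\delta^3/48$. All other steps are unchanged. Hence
$$J(S^0)-J(S^1)\le\frac1{48}\sum_{q\ge1}q\cdot q^{-3}<0.04.$$

Finally let $S=\{\lfloor r\rfloor:r\in S^1\}$. For $r\ge1$ we have
$$\Big|\partial_r\frac r{r^2+s^2}\Big|\le\frac1{1+s^2}.$$
So (7) gives $J(S)\ge J(S^1)-\pi/2$. The total loss is less than $2$. ∎

**Proof of Theorem 2.**

*Part 1.* The upper bound follows from Theorem 1. If $n<2k$, then $B_k(n,\beta)<2k\pi$, and an interval, for which $\Lambda_k=k\pi$, gives the lower bound.

Otherwise put $m=\lfloor n/2k\rfloor$ and $M=\max(1,\beta/(12k))$, and take $S$ from Lemma 9. The chain $P(S,\dots,S)$ has at most $2km\le n$ branch vertices. Its Betti number is at most $2k\sum_{r\in S}(r-1)$. This is $0$ if $M=1$, and at most $12kM=\beta$ otherwise. We have $n-2km<2k$ and $1+\beta/k\le13M$. So by (10) and (11),
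$$\Lambda_k\ge k\pi+F(2km,k\log M)-4k\ge B_k(n,\beta)-k(\pi+\log13+4)>B_k(n,\beta)-10k.$$

*Part 2.* In the first case, take all $S_i=\{1,1+\beta/k\}$ in (10). In the second, take $S_i=\{1,2\}$ for $i\le2\beta$ and $S_i=\{1\}$ otherwise. Both chains have Betti number $\beta$ and attain the corresponding bound of Theorem 1.

*Part 3.* For the limit, take $S_1=\{1,q,\dots,q^{n-1}\}$, $S_2=\{1,q^{n-1}\}$ and $S_i=\{1\}$ for $i>2$. As the integer $q$ tends to infinity, (10) tends to $k\pi+n\pi/2$.

Now let $n=2km$. Theorem 1 gives
$$\frac\pi2(n+2k)-\Sigma_k(n,\beta)\ge2n\arctan\big((1+\beta/k)^{-k/n}\big).$$
For the reverse inequality, let $q$ be the largest integer with $k\big(q^m+2\sum_{j=1}^{m-1}q^j\big)\le\beta$. Then $q\sim(\beta/k)^{1/m}$. The chain with all $S_i=\{1,q,\dots,q^m\}$ has $n$ branch vertices and Betti number at most $\beta$. For this chain,
$$\frac\pi2(n+2k)-\Lambda_k=2n\arctan q^{-1/2}\sim2n(k/\beta)^{k/n}.\qquad∎$$

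## 5. Bonds and simple graphs

**Proof of Theorem 3.** Write $A(m)=A(m,w)$ and set $A(0)=0$. The sequence $A(m)$ is nondecreasing, since terms may be repeated. We show that it is concave by the standard exchange argument for path problems with Monge costs.

Clearly $A(2)\le2A(1)$. For $m\ge2$, let $(x_0,\dots,x_{m-1})$ and $(y_0,\dots,y_{m+1})$ be optimal sequences for $A(m-1)$ and $A(m+1)$. Let $j\ge1$ be the least index with $y_{j+1}\le x_j$. It exists because $x_{m-1}=w$. Then $x_{j-1}\le y_j\le y_{j+1}\le x_j$. The sequences
$$(x_0,\dots,x_{j-1},y_{j+1},\dots,y_{m+1}),\qquad(y_0,\dots,y_j,x_j,\dots,x_{m-1})$$
are both admissible for $A(m)$. Only two steps have changed. The logarithmic lengths of the two new steps lie between those of the two old steps and have the same sum. Since $\operatorname{gd}$ is concave, $2A(m)\ge A(m-1)+A(m+1)$.

If $S\subset\{1,\dots,w\}$, then $J(S)\le A(|S|-1)$. Indeed, this is trivial for $|S|=1$, and otherwise moving the extreme elements of $S$ to $1$ and $w$ does not decrease $J$. By (8) and (9),
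$$\Lambda_k\le k\pi+\sum_{i=1}^{2k}A(m_i)$$
for some integers $m_i\ge0$ with $\sum m_i\le n$. By monotonicity and concavity, the right side is largest when the $m_i$ sum to $n$ and differ by at most one. These are the numbers $\lfloor(n+i)/2k\rfloor$, $0\le i<2k$.

Since $n\ge2k$, all these numbers are positive. For each of them take the set of terms of an optimal sequence. These sets have minimum $1$ and maximum $w$, so (10) gives a chain attaining the bound. ∎

**Proof of Theorem 4.** *Upper bound.* Consider a bond in a subdivision of a simple graph. If its two sides contain $n_1,n_2\ge1$ original vertices, it has at most $n_1n_2$ edges. Otherwise one side lies inside an edge of a cycle. The bond then has two edges, and $n_V\ge3$. In both cases its size is at most $n_V^2/4$. In (8) we therefore have $J(S_i)\le\frac12\log w(G)\le\log(n_V/2)$, as required.

*Construction.* Let $M=n_V/(28k)$ and assume $M\ge2$. Take the set from Lemma 9 with $m$ large, and add the element $\lfloor M\rfloor-1$. This gives $S=\{1=c_0<\dots<c_l\}$ with
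$$\sum_jc_j\le7M,\qquad J(S)\ge\tfrac12\log M-3,\qquad q:=c_l/c_{l-1}\le2.$$
Let $S'=\{c_0^2<c_0c_1<c_1^2<\dots<c_{l-1}c_l<c_l^2\}$. Then $J(S')=2J(S)$.

Let $P=P(S',\dots,S')$, with weight $\rho$. Label its vertices in order by the sequence
$$c_0,c_0,c_1,c_1,\dots,c_{l-1},c_{l-1},c_l,c_l,c_{l-1},c_{l-1},\dots,c_0,c_0,$$
repeated $k$ times, with consecutive copies sharing the pair $c_0,c_0$. The multiplicity of each pumpkin is the product of the labels of its ends.

Replace each vertex with label $c$ by a *layer* of $c$ vertices. Replace each pumpkin by the complete bipartite graph between the two layers, keeping the edge lengths. The resulting graph $G$ is simple and has at most $28kM=n_V$ vertices. Its diameter is at least
$$D(P)=k\pi+4kJ(S)\ge2k\log M-12k.$$
We show that $\lambda_k(G)=1$. Subdividing edges to reach exactly $n_V$ vertices then finishes the proof.

*The spectrum of $G$.* As in Lemma 8, average over the points with the same coordinate $t$. This preserves $H^1(G)$, because at a layer both one-sided limits of the average equal the mean over that layer. The range contributes the eigenvalues $\mu_j(\rho)$, and $\mu_k(\rho)=1$. So it suffices to prove $\int_G(f'^2-f^2)\ge0$ for real $f$ in the kernel. Such an $f$ sums to zero on each layer.

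Every edge $uv$ has length $\ell<\pi$. Minimising with fixed end values gives
$$\int_{uv}(f'^2-f^2)\ge\big(f(u)^2+f(v)^2\big)\cot\ell-\frac{2f(u)f(v)}{\sin\ell}.$$
The mixed terms sum to zero over each complete bipartite piece. Also $f$ vanishes on layers of size one. It remains to check that $\sum_{e\ni v}\cot|e|\ge0$ at every vertex $v$ in a layer of size at least two.

A pumpkin of multiplicity strictly between $1$ and $c_l^2$ lies in a single $Q_i$, so its edge length is less than $\pi/2$. This settles all layers except those of size $c_l$.

Put $\alpha=\operatorname{gd}(\frac12\log q)\le\arcsin\frac13$. By the definition of $g_{S'}$, the pumpkins of multiplicity $c_l^2$ have edge length $\pi/2+\alpha$, and their neighbours have edge length $\alpha$. In a layer of size $c_l$ the sum is therefore $c_{l-1}\cot\alpha-c_l\tan\alpha$. This is positive because $q\tan^2\alpha\le\frac14$. ∎

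## 6. Diameter and total length

We prove Theorem 5 in four steps.

**Step 1: pointwise optimisation.** Let $g_\tau$ be the profile equal to $r$ on $(s_{r-1},s_r)$ for $1\le r\le M$. Then $a(g_\tau)=a_\tau$ and $b(g_\tau)=b_\tau$. For any profile $g$,
$$a(g)-\tau b(g)=\int_0^\infty f_{g(s)}(s)\,ds,\qquad f_r(s)=\frac{r(1-\tau r)}{r^2+s^2}.$$
A direct computation gives
$$f_{r+1}(s)-f_r(s)=\frac{s^2\big(1-(2r+1)\tau\big)-r(r+1)}{(r^2+s^2)\big((r+1)^2+s^2\big)}.$$
This is negative for $r\ge M$. For $r<M$ it has the sign of $s-s_r$. The $s_r$ are increasing, so for all but finitely many $s$ the unique maximiser of $f_r(s)$ over $r\in\mathbb N$ is $g_\tau(s)$. Hence
$$a(g)-\tau b(g)\le a_\tau-\tau b_\tau,\qquad\text{with equality only if }g=g_\tau\text{ a.e.} \tag{12}$$
Taking $g\equiv1$ shows that $a_\tau-\tau b_\tau>0$.

**Step 2: the function $\Phi$.** Put $R(\tau)=b_\tau/a_\tau$. It is continuous by dominated convergence, and $R(\frac13)=1$.

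Suppose $R(\tau)=R(\tau')=R$ with $\tau\ne\tau'$. The two profiles differ, since their values of $s_1$ differ. So (12) gives $a_{\tau'}(1-\tau R)<a_\tau(1-\tau R)$, and hence $a_{\tau'}<a_\tau$. By symmetry also $a_\tau<a_{\tau'}$, a contradiction. Thus $R$ is injective.

Now let $\tau\to0$. Since $M\le1/\tau$, identity (7) and the definition of $b$ give
$$a_\tau\le\frac\pi2+\frac12\log\frac1\tau,\qquad b_\tau\le\int_0^\infty\frac{M^2}{M^2+s^2}\,ds\le\frac\pi{2\tau}.$$

For lower bounds, let $4\le s\le1/(12\tau)$ and $r=g_\tau(s)$. From $s\ge s_{r-1}\ge r-1$ we get $r\le s+1$. Hence $(2r+1)\tau\le3\tau s\le\frac14$, and in particular $r<M$. From $s\le s_r$ we then get $r+1\ge s(1-3\tau s)$. Therefore
$$|r/s-1|\le1/s+3\tau s\le\tfrac12.$$
Since $z\mapsto z/(1+z^2)$ is $1$-Lipschitz, it follows that
$$\frac r{r^2+s^2}\ge\frac1{2s}-\frac1{s^2}-3\tau,\qquad\frac{r^2}{r^2+s^2}\ge\frac15.$$
Integrating over $[4,1/(12\tau)]$ and combining with the upper bounds gives
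$$2a_\tau=\log(1/\tau)+O(1),\qquad\log b_\tau=\log(1/\tau)+O(1).$$
So $R(\tau)\to\infty$, and $R$ is a bijection onto $[1,\infty)$. These estimates also give $\log R=\Phi(R)-\log\Phi(R)+O(1)$, and hence $\Phi(R)=\log R+\log\log R+O(1)$.

**Step 3: the inequality.** Given $G$, choose $\tau$ with $R(\tau)=L/D$. Apply Lemmas 6 and 7 with $\operatorname{dist}(x,y)=D$ and $\sigma=\sqrt{\mu_k(\rho)}$. By (5) and (12),
$$\sigma D\big(1-\tau R(\tau)\big)=\sigma(D-\tau L)\le\sigma\Big(D-\tau\int\rho\Big)=\sum_{i=1}^{2k}\big(a(g_i)-\tau b(g_i)\big)\le2k\,a_\tau\big(1-\tau R(\tau)\big).$$
Dividing by $1-\tau R(\tau)>0$ gives $\Lambda_k\le\sigma D\le k\Phi(L/D)$.

The chain of Lemma 8 with all $g_i=g_\tau$ is $P_{k,\tau}$. It has $\lambda_k=1$, $D=2ka_\tau$ and $L=2kb_\tau$, so it attains the bound. Identifying points with the same coordinate $t$ preserves $L$ and $D$. It does not decrease $\lambda_k$, because it shrinks the form domain. So all the graphs listed in the theorem are maximisers.

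**Step 4: there are no other maximisers.** Suppose that equality holds, and scale $G$ so that $\sigma=1$. Then $\lambda_k(G)=\mu_k(\rho)$, $\int\rho=L$, and all $g_i=g_\tau$. Thus $\rho$ is the weight of $P_{k,\tau}$. The function $h$ of Lemma 6 has slope one along the whole of every edge, and both relations in (4) are equalities.

Let $u_0,\dots,u_k$ be the eigenfunctions for $\mu_0(\rho),\dots,\mu_k(\rho)$. Choose $f\ne0$ in their span such that $f\circ h$ is orthogonal to the first $k$ eigenfunctions of $G$. Its Rayleigh quotient is at least $\lambda_k(G)$ and at most $\mu_k(\rho)$. These numbers agree, so $f$ is a multiple of $u_k$, and $u_k\circ h$ is an eigenfunction of $G$.

Let $t$ lie in the closure of $\{\rho\ge2\}$. Then $\varphi(t)\notin\pi\mathbb Z$, so the continuous function $\rho u_k'$ does not vanish at $t$. Suppose that a point $z\in h^{-1}(t)$ has $i(z)$ descending and $o(z)$ ascending directions. The Kirchhoff condition for $u_k\circ h$ at $z$ reads
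$$\frac{i(z)}{\rho(t-)}=\frac{o(z)}{\rho(t+)}.$$

At a jump, $\rho(t-)$ and $\rho(t+)$ are consecutive integers, hence coprime. So $i(z)$ is a positive multiple of $\rho(t-)$. Since $\sum_zi(z)=\rho(t-)$, the set $h^{-1}(t)$ is a single point.

At the other levels with $\rho\ge2$ we get $i(z)=o(z)$. So the part of $G$ over a maximal interval with $\rho=r\ge2$ is a union of $r$ edge-disjoint ascending paths with common endpoints. The part over an interval with $\rho=1$ is a single path. Thus $G$ is obtained from $P_{k,\tau}$ by finitely many identifications of points at the same level. ∎

## References

[AM] N. Alon and V. D. Milman, $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators, *J. Combin. Theory Ser. B* 38 (1985), 73–88.

[BCJ] D. Borthwick, L. Corsi and K. Jones, Sharp diameter bound on the spectral gap for quantum graphs, *Proc. Amer. Math. Soc.* 149 (2021), 2879–2890. arXiv:1905.03071.

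[BKKM1] G. Berkolaiko, J. B. Kennedy, P. Kurasov and D. Mugnolo, Surgery principles for the spectral analysis of quantum graphs, *Trans. Amer. Math. Soc.* 372 (2019), 5153–5197.

[BKKM2] G. Berkolaiko, J. B. Kennedy, P. Kurasov and D. Mugnolo, Impediments to diffusion in quantum graphs: geometry-based upper bounds on the spectral gap, *Proc. Amer. Math. Soc.* 151 (2023), 3439–3455.

[DKMPT] M. Düfel, J. B. Kennedy, D. Mugnolo, M. Plümer and M. Täufer, On the spectrum of infinite quantum graphs, arXiv:2207.04024.

[K] J. B. Kennedy, A family of diameter-based eigenvalue bounds for quantum graphs, arXiv:1807.08185.

[KKMM] J. B. Kennedy, P. Kurasov, G. Malenová and D. Mugnolo, On the spectral gap of a quantum graph, *Ann. Henri Poincaré* 17 (2016), 2439–2473.

[Lu] T. Luo, *Diameter bounds on the spectral gap of quantum graphs*, honors thesis, Emory University, 2021.

[M] D. Mugnolo, The role of expanders in the spectral geometry of metric graphs, arXiv:2607.14312.

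[R] J. Rohleder, Eigenvalue estimates for the Laplacian on a metric tree, *Proc. Amer. Math. Soc.* 145 (2017), 2119–2129.
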